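# Proof search for deontic STIT logics without loop-checking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon and van Berkel proved that each deontic STIT logic $\mathsf{DS}^k_n$ is decided by a terminating proof search in the labelled calculus $\mathsf{G3DS}^k_n$, which yields either a cut-free proof or a finite countermodel. We give a short, self-contained proof for the same calculus and all $n$ and $k$. We name fresh labels by Skolem terms and apply the rules in any order, up to a fixed term depth. Termination is then immediate. If the search fails, the pigeonhole principle gives a depth at which no new type of label appears, and the types seen up to that depth form a countermodel.

## 1. Introduction

### Previous results

The logic $\mathsf{DS}^k_n$ is the relational form of Horty's deontic STIT logic [3], with $n$ agents and at most $k$ choices per agent. The value $k=0$ means that there is no limit.

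Decidability was first proved model-theoretically, by Xu [2, Ch. 17] for the non-deontic logics and by Murakami [8] for the deontic logic. Balbiani, Herzig and Troquard [1] showed that non-deontic satisfiability with unlimited choice is NEXPTIME-complete for $n\ge2$. These arguments do not produce cut-free proofs.

Wansing [11] gave complete tableaux without a termination guarantee, and Lyon and van Berkel [5] gave a terminating search for one agent. Negri and Pavlović [9] proposed a multi-agent search, for which [6] reports a diverging input.

The strongest result on proof search is the main theorem of Lyon and van Berkel [6, §4: Correctness, Termination, and the corollary on decidability]:

> For all $n$ and $k$, there is a terminating root-first proof search that, given $\varphi$, yields a cut-free $\mathsf{G3DS}^k_n$-proof if it succeeds, and a finite countermodel, extracted from a sequent of the search, if it fails. Hence $\mathsf{DS}^k_n$ is decidable and has the finite model property.

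Theirs is the only proof I know of. It uses:

- a sixty-line algorithm;
- generation trees, with direct and indirect blocking;
- a separate analysis of the labels created by the independence rule;
- six admissible rules, justified by the weakening, invertibility and cut-admissibility theorems of [4];
- a model obtained by redirecting edges to loop ancestors and taking a Euclidean closure, verified by inductions on paths.

### What is new

We prove the same theorem with a simpler procedure in place of theirs, and use none of these five ingredients. The procedure, $\mathrm{Search}(\varphi,D)$, is defined in Section 3.

**Theorem.** *Let $n\ge1$ and $k\ge0$. Let $\varphi$ have $m$ subformulas, and put $D=2^{m+n}$. Every run of $\mathrm{Search}(\varphi,D)$ terminates, and returns one of the following.*

1. *A cut-free proof of $\varphi$ in $\mathsf{G3DS}^k_n$. In this case $\varphi$ is valid.*
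2. *A sequent from which one reads off a $\mathsf{DS}^k_n$-countermodel to $\varphi$ with at most $2^{m+n}$ worlds.*

*Hence $\mathsf{DS}^k_n$ is decidable and has the finite model property.*

The proof uses no outside result. In particular, it assumes neither completeness nor the finite model property. A successful search tree is already a proof in the primitive rules, so it needs no further transformation.

Several ideas are borrowed. Massacci [7] replaced loop-checks by bounds on the length of labels for standard modal logics. Schmidt and Tishkovsky [10] use Skolem terms as labels and connect termination with filtration, although they add a blocking rule and take finite filtration as a hypothesis. Our model of types is a filtration in the style of [1, 2]. The step specific to this note is to apply it to an *unfinished* branch, truncated at a depth chosen by pigeonhole after the search has stopped.

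## 2. The logic and the calculus

The definitions are those of [6], with the agents numbered $1,\dots,n$.

### Formulas and models

Formulas are in negation normal form:
$$\alpha::=p\mid\neg p\mid\alpha\vee\alpha\mid\alpha\wedge\alpha\mid\Box\alpha\mid\Diamond\alpha\mid[i]\alpha\mid\langle i\rangle\alpha\mid\otimes_i\alpha\mid\ominus_i\alpha .$$
We call $\Box\alpha$, $[i]\alpha$ and $\otimes_i\alpha$ *box formulas*.

A *model* consists of a nonempty set $W$, a valuation $V$, and, for each agent $i$, a relation $\approx_i$ on $W$ and a set $J_i\subseteq W$. They must satisfy the following conditions.

- **(C1)** Each $\approx_i$ is an equivalence relation.
- **(C2)** For all $x_1,\dots,x_n\in W$ there is $y\in W$ with $x_i\approx_i y$ for every $i$.
- **(C3)** If $k>0$, then for every $i$ and all $x_0,\dots,x_k\in W$ there are $a<b$ with $x_a\approx_i x_b$.
- **(D)** Each $J_i$ is a nonempty union of $\approx_i$-classes. (This combines (D1)–(D3) of [6].)

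Literals, $\vee$ and $\wedge$ are evaluated classically. At a world $x$, the operators $\Box$, $[i]$ and $\otimes_i$ quantify universally over $W$, the $\approx_i$-class of $x$, and $J_i$, respectively. Their duals $\Diamond$, $\langle i\rangle$ and $\ominus_i$ quantify existentially over the same sets. A formula is *valid* if it is true at every world of every model, and $\mathsf{DS}^k_n$ is the set of valid formulas.

### Sequents and rules

We write a sequent $\mathcal R\Rightarrow\Gamma$ as a single finite set $S=\mathcal R\cup\Gamma$. Its *items* are atoms $R_iwv$ and $I_iw$ and labelled formulas $w:\alpha$, where $w,v$ are labels. A sequent is *closed* if it contains both $w:p$ and $w:\neg p$ for some $w$ and $p$.

A rule instance has a *trigger* and *alternatives* $A_1,\dots,A_r$, all of which are sets of items. If $S$ contains the trigger, the instance infers $S$ from the premises $S\cup A_1,\dots,S\cup A_r$. There is just one alternative unless the table says otherwise.

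The *local* rules are:

| Rule | Trigger | Alternatives |
|---|---|---|
| $(\vee)$ | $w:\alpha\vee\beta$ | $\{w:\alpha,\ w:\beta\}$ |
| $(\wedge)$ | $w:\alpha\wedge\beta$ | two: $\{w:\alpha\}$ and $\{w:\beta\}$ |
| $(\Diamond)$ | $w:\Diamond\alpha$ | $\{v:\alpha\}$ |
| $(\langle i\rangle)$ | $w:\langle i\rangle\alpha,\ R_iwv$ | $\{v:\alpha\}$ |
| $(\ominus_i)$ | $w:\ominus_i\alpha,\ I_iv$ | $\{v:\alpha\}$ |
| (Ref) | none | $\{R_iww\}$ |
| (Euc) | $R_iwv,\ R_iwv'$ | $\{R_ivv'\}$ |
| (D3) | $I_iw,\ R_iwv$ | $\{I_iv\}$ |
| (APC), if $k>0$ | none | $\{R_iw_aw_b\}$, one for each $0\le a<b\le k$ |

The *generating* rules have an *eigenlabel* $u$, which must not occur in $S$ and must differ from the other labels of the instance. The last column is used in Section 3.

| Rule | Trigger | Alternative | Name of $u$ |
|---|---|---|---|
| $(\Box)$ | $w:\Box\alpha$ | $\{u:\alpha\}$ | $g_{\Box\alpha}(w)$ |
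| $([i])$ | $w:[i]\alpha$ | $\{R_iwu,\ u:\alpha\}$ | $g_{[i]\alpha}(w)$ |
| $(\otimes_i)$ | $w:\otimes_i\alpha$ | $\{I_iu,\ u:\alpha\}$ | $g_{\otimes_i\alpha}(w)$ |
| (D2) | none | $\{I_iu\}$ | $e_i$ |
| (IOA) | none | $\{R_1w_1u,\dots,R_nw_nu\}$ | $f(w_1,\dots,w_n)$ |

The labels of an instance, other than its eigenlabel, are its *parameters*. A *proof of $\varphi$* is a finite tree of inferences with closed leaves and with root $\{o:\varphi\}$ for a label $o$.

These are the rules of $\mathsf{G3DS}^k_n$ [6, Fig. 2], with the principal formula kept in the context. This is allowed because sequents are sets, and the algorithm of [6] does the same.

**Lemma 1 (Soundness).** *If $\varphi$ has a proof, then $\varphi$ is valid.*

*Proof.* A *refutation* of $S$ is a model together with a map $h$ from labels to worlds that makes every atom of $S$ true and every labelled formula of $S$ false. Here $R_i$ is read as $\approx_i$ and $I_i$ as $J_i$. A closed sequent has no refutation.

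If the conclusion of an inference has a refutation, then so does some premise. For a local rule the same $h$ works: use the truth clause of the connective, or (C1) for (Ref) and (Euc), (D) for (D3), and (C3) for (APC). For a generating rule, redefine $h(u)$ to be the world supplied by the falsity of the box formula, by (D), or by (C2). This does not affect $S$ or the parameters, since $u$ is an eigenlabel.

So the root of a proof has no refutation, which means that $\varphi$ is valid. ∎

## 3. The search

Let $\Sigma$ be the set of subformulas of $\varphi$, including $\varphi$, so that $|\Sigma|=m$. As labels we take the terms built from:

- constants $o,e_1,\dots,e_n$;
- a unary symbol $g_\chi$ for each box formula $\chi\in\Sigma$;
- an $n$-ary symbol $f$.

The *depth* $|w|$ of a term is $0$ for a constant, and otherwise one more than the largest depth of its arguments. Terms are only names: the calculus treats them as atomic labels.

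Fix a bound $D\ge1$. An instance is *available* at $S$ if $S$ contains its trigger and all its parameters occur in $S$. An available instance is *permitted* in two cases:

- it is local, and none of its alternatives is contained in $S$;
- it is generating, and its eigenlabel is the term named in the table, has depth at most $D$, and does not occur in $S$.

> **Search$(\varphi,D)$.** Start with the one-node tree $\{o:\varphi\}$ and repeat the following. If every leaf is closed, return the tree. Otherwise pick a leaf $S$ that is not closed. If no instance is permitted at $S$, return $S$. If some instance is permitted, apply any one, placing its premises above $S$.

**Lemma 2 (Termination).** *Every run terminates.*

*Proof.* Only finitely many items can be formed from formulas in $\Sigma$ and terms of depth at most $D$. Every sequent in the tree consists of such items, and every premise strictly contains its conclusion. So the height of the tree is bounded. Its branching is also bounded, and each step adds a node. ∎

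**Lemma 3 (Saturation).** *Suppose the search returns a sequent $S$.*

*(a) $S$ contains an alternative of every available local instance.*

*(b) Consider a generating rule whose trigger is in $S$ and whose parameters occur in $S$ and have depth less than $D$. Then $S$ contains its alternative, with $u$ the term named in the table.*

*Proof.* No instance is permitted at $S$, which gives (a). In (b) we have $|u|\le D$, so $u$ must already occur in $S$. Every label other than $o$ enters a branch as the eigenlabel of a generating step, and its name determines the instance used. So this very instance was applied on the branch leading to $S$. Items are never removed. ∎

## 4. The countermodel

Suppose the search returns a sequent $S$, and let $L$ be the set of labels in $S$. Write $w\sim_i v$ if $R_iwv\in S$. By Lemma 3(a) for (Ref) and (Euc), $\sim_i$ is reflexive and Euclidean on $L$, so it is an equivalence relation.

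The *type* of $w\in L$ is the following subset of $\Sigma\cup\{I_1,\dots,I_n\}$:
$$
\begin{aligned}
t(w)={}&\{\chi\mid (w:\chi)\in S\}\ \cup\ \{I_i\mid I_iw\in S\}\\
&\cup\ \bigcup_{i=1}^n\{\langle i\rangle\alpha\mid (v:\langle i\rangle\alpha)\in S\text{ for some }v\sim_i w\}.
\end{aligned}
$$
For types $x$ and $y$, let $x\approx_i y$ mean that they contain the same formulas of the form $\langle i\rangle\alpha$, and that $I_i\in x$ if and only if $I_i\in y$. Then
$$w\sim_i v\quad\text{implies}\quad t(w)\approx_i t(v).\tag{$*$}$$
Indeed, the formulas $\langle i\rangle\alpha$ in $t(w)$ depend only on the $\sim_i$-class of $w$. So does the presence of $I_i$, by Lemma 3(a) for (D3).

Put
$$W_d=\{t(w)\mid w\in L,\ |w|\le d\}.$$

**Lemma 4 (Countermodel).** *Suppose that $W_d=W_{d+1}$ for some $d<D$. Give the set $W=W_d$ the relations $\approx_i$ defined above, and put*
$$J_i=\{x\in W\mid I_i\in x\},\qquad V(p)=\{x\in W\mid \neg p\in x\}.$$
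*This is a model, and $\varphi$ is false at its world $t(o)$.*

*Proof.* Every world is the type of a label of depth at most $d$. Lemma 3(b) applies to parameters of that depth. The label $u$ it supplies has depth at most $d+1$, so $t(u)\in W_{d+1}=W$ is again a world. We use this below each time we cite a generating rule. Citing a local rule refers to Lemma 3(a).

*The frame conditions.* We have $t(o)\in W$, and (C1) holds by the definition of $\approx_i$.

- (C2). Let $x_i=t(w_i)$ with $|w_i|\le d$. Rule (IOA) supplies $u$ with $w_i\sim_i u$ for all $i$. By $(*)$, $x_i\approx_i t(u)$ for all $i$.
- (C3). Let $k>0$ and $x_a=t(w_a)$ for $0\le a\le k$. By (APC), $w_a\sim_i w_b$ for some $a<b$. By $(*)$, $x_a\approx_i x_b$.
- (D). By (D2), $t(e_i)\in J_i$. By the definition of $\approx_i$, the set $J_i$ is a union of classes.

*Falsity.* We show by induction on the formula $\chi$ that
$$\text{if }\chi\in x\in W,\text{ then }\chi\text{ is false at }x.$$
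Write $x=t(w)$ with $|w|\le d$. Unless $\chi$ has the form $\langle i\rangle\alpha$, we have $(w:\chi)\in S$.

- $\chi=\neg p$. Then $x\in V(p)$.
- $\chi=p$. Since $S$ is not closed, $\neg p\notin x$. So $x\notin V(p)$.
- $\chi=\alpha\vee\beta$. By $(\vee)$, $x$ contains both $\alpha$ and $\beta$.
- $\chi=\alpha\wedge\beta$. By $(\wedge)$, $x$ contains $\alpha$ or $\beta$.
- $\chi=\Diamond\alpha$. By $(\Diamond)$, $(v:\alpha)\in S$ for every $v\in L$. So every world contains $\alpha$.
- $\chi=\ominus_i\alpha$. If $t(v)\in J_i$, then $I_iv\in S$, and $(\ominus_i)$ gives $(v:\alpha)\in S$. So every world in $J_i$ contains $\alpha$.
- $\chi=\langle i\rangle\alpha$. If $t(v)\approx_i x$, then $\chi\in t(v)$, so $(v':\chi)\in S$ for some $v'\sim_i v$. Rule $(\langle i\rangle)$ gives $(v:\alpha)\in S$. So every world in the $\approx_i$-class of $x$ contains $\alpha$.
- $\chi$ is $\Box\alpha$, $[i]\alpha$ or $\otimes_i\alpha$. The generating rule for $\chi$ supplies $u=g_\chi(w)$, and the world $t(u)$ contains $\alpha$. If $\chi=[i]\alpha$, then $w\sim_i u$, so $x\approx_i t(u)$ by $(*)$. If $\chi=\otimes_i\alpha$, then $I_iu\in S$, so $t(u)\in J_i$.

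In each case $\chi$ is false at $x$: directly for literals, and by the induction hypothesis otherwise. Finally, $\varphi\in t(o)$. ∎

**Proof of the Theorem.** The search terminates by Lemma 2. If it returns a tree, that tree is a cut-free proof of $\varphi$, and $\varphi$ is valid by Lemma 1.

If it returns a sequent, consider the chain
$$\varnothing\ne W_0\subseteq W_1\subseteq\dots\subseteq W_D .$$
If all $D$ inclusions were strict, $W_D$ would have at least $D+1$ elements. But there are at most $2^{m+n}=D$ types. So $W_d=W_{d+1}$ for some $d<D$, and Lemma 4 gives a countermodel with at most $2^{m+n}$ worlds. The types, the number $d$ and the model are all computable from the returned sequent. ∎

## 5. Remarks

The proof above does not depend on these remarks.

**Stopping early.** The search need not be run to the worst-case depth, because Lemmas 2–4 hold for every $D\ge1$. Start with $D=1$. If the search returns a proof, or a sequent with $W_d=W_{d+1}$ for some $d<D$, stop. Otherwise increase $D$ by one and resume with the same tree. This stops by $D=2^{m+n}$ at the latest.

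**On the need for loop-checking.** Section 4.1 of [6] shows that unrestricted search diverges on $\Diamond[1]p\vee\Diamond[2]q$, so some restriction is necessary. The Theorem shows that a depth bound fixed in advance is enough. $\mathrm{Search}$ never compares the formula sets of two labels.

**Fewer labels.** For $n\ge2$, nesting of $f$ makes the number of labels triply exponential in $m+n$. Restrictions like those of [6] reduce this to doubly exponential.

Call a term *plain* if it does not contain $f$, and permit (IOA) only on plain parameters. Put $w^i=w$ for plain $w$, and $f(w_1,\dots,w_n)^i=w_i$. For a trigger $w:\chi$, name the eigenlabel $g_\chi(w^i)$ if $\chi=[i]\alpha$, and $g_\chi(o)$ for the other box formulas. Now $f$ occurs only outermost, so there are at most $N+N^n$ labels, where $N=(n+1)(m+1)^D$.

In a returned sequent we have $w\sim_i w^i$ and $|w^i|\le|w|$. Only the witnesses in Lemma 4 change:

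- For (C2), use $f(w_1^1,\dots,w_n^n)$.
- For $\chi=\Box\alpha$ or $\chi=\otimes_i\alpha$, use $g_\chi(o)$, which has depth $1\le d+1$.
- For $\chi=[i]\alpha$, use $u=g_\chi(w^i)$. It was introduced from some trigger $v:\chi$ with $v^i=w^i$. Hence $(u:\alpha)\in S$ and $w\sim_i v\sim_i u$.
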